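\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\left\langle #1\right\rangle_{\xi}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Sharp limits on quantum gravitational proton decay in a heat bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that quantum gravity makes a proton in a heat bath decay
in a time $m_{pl}^2/T^3$, short enough to be seen in a fusion reactor. We
determine how much black body radiation can enhance an arbitrary process
confined to a space-time region of radius $R$. If the process has probability
$p_0$ in the vacuum, its thermal probability is at most an explicit constant
times $p_0^\gamma$ for every $\gamma<(2/\pi)\arctan(1/2RT)$, and no exponent
above this value is possible. At low temperature the relative change is at most
$24(RT\ln p_0)^4$, where both powers are optimal. No expansion in the coupling
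is used. Combined with underground searches, this excludes the proposed life
time at 10 keV unless baryon number violation is non-local over hundreds of
fermi.
\end{abstract}

\maketitle

\section{Introduction}

Black holes do not respect baryon number, and virtual ones are expected to make
the proton unstable. The usual estimate of the life time,
$m_{pl}^4/m_p^5\sim10^{45}$ years \cite{Z,AKMP}, is far out of experimental
reach. Danielsson \cite{D} argued that a heat bath shortens it to
\begin{equation}
\tau\sim m_{pl}^2/T^3. \label{old}
\end{equation}
One of his arguments gives each thermal photon a Planck size cross section for
destroying the proton. The other transfers a time scale from horizons to
ordinary heat baths. Both are heuristic.

Other work does not settle whether (\ref{old}) is possible. Real black holes in
the bath give a Boltzmann suppressed rate \cite{FS}, but this is only a lower
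limit. Thermal corrections to the decay of a heavy charged particle are of
relative order $e^2T^2/m^2$ \cite{CKKM,BDH}, but this is found in perturbation
theory, starting from a given vertex. It leaves open a mechanism that is nearly
inactive in the vacuum and is switched on by the bath.

In this paper we show that locality alone restricts any such mechanism. Let
$p_0$ and $p_T$ be the probabilities of an event in a region of radius $R$, in
the vacuum and in black body radiation. We find that
\begin{equation}
p_T\le C\,p_0^{\gamma}\quad\text{for}\quad
\gamma<\gamma_*=\frac2\pi\arctan\frac1{2RT}, \label{new}
\end{equation}
with $C$ independent of the event, and that $\gamma_*$ is the exact threshold.
For a region the size of a proton at fusion temperatures, $1-\gamma_*<10^{-4}$.

The Reeh--Schlieder theorem \cite{RS} says that a local event with $p_0=0$
never occurs. The closest quantitative version known to us is due to Falcone
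and Conti \cite{FC}, who bound the response of a local detector to a coherent
state by its dark count probability $p_0$. Their explicit bound decreases only
logarithmically with $p_0$. The relation between $\gamma_*$ and $RT$ has a
precursor in the inequalities between modular operators and the Hamiltonian in
\cite{BDL,L}. Related R\'enyi divergences have been computed for thermal states
in two dimensions \cite{La} and, at orders below one, for coherent states
\cite{FrS}. What is new here is a power law for thermal probabilities, with the
optimal exponent and with constants small enough to be used.

In section 2 we prove (\ref{new}), its low temperature refinement and the
optimality of both. We also give a second, independent argument, based on a
horizon, which yields a weaker statement in any interacting theory. In section
3 we draw the consequences for fusion facilities.

\section{Rare local processes at finite temperature}

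We use units with $\hbar=c=k_B=1$. The bath is the free Maxwell field, and
$\mathcal M_R$ is the von Neumann algebra generated by $\bm E$ and $\bm B$ in
the diamond $|t|+|\bm x|<R$.

Consider any quantum system with Hilbert space $\mathcal H$, for instance a
proton together with the Planck scale degrees of freedom inside it. It starts
in a state $\varrho$ independent of the bath. It interacts with the radiation
in the diamond through a unitary $S$, and a projection $\Pi$ then tests whether
it has decayed. We require only that $S$ and $\Pi$ belong to
$B(\mathcal H)\otimes\mathcal M_R$. As in the theory of local measurements
\cite{FV}, the decay probability is the expectation value of
$F=\operatorname{Tr}_{\mathcal H}(\varrho S^\dagger\Pi S)$, and
\begin{equation}
F\in\mathcal M_R,\qquad 0\le F\le1. \label{event}
\end{equation}
We call any such $F$ an event. Its vacuum and thermal expectation values are
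$p_0$ and $p_T$.

For $0<\gamma<\gamma_*$ put $h=R\tan(\pi\gamma/2)$, so that $h<1/2T$, and put
$c^2=\max(R^2-h^2,0)$. Define
\begin{equation}
r(y)=\frac{y+\sqrt{y^2+c^2}}2,\qquad x=\frac{r(h)}{r(1/2T)}<1 .
\end{equation}
For $\gamma\ge1/2$ this is simply $x=2RT\tan(\pi\gamma/2)$.

\medskip\noindent\textbf{Theorem.}
{\itshape (i) For all $R,T>0$ and $0<\gamma<\gamma_*$, every event obeys
\begin{equation}
p_T\le C(x)\,p_0^\gamma,\quad
C(x)=\prod_{k\ge2}\left(1-x^{2k}\right)^{-(k^2-1)}. \label{main}
\end{equation}
(ii) If $p_0\le e^{-L}$ with $L\ge8$ and $RTL\le1$, then
\begin{equation}
|p_T-p_0|\le24\,(RTL)^4\,e^{-L}. \label{low}
\end{equation}
(iii) For $\gamma>\gamma_*$ the ratio $p_T/p_0^\gamma$ is unbounded on events.
Moreover, there are events with $L=\ln(1/p_0)\to\infty$ for which
\begin{equation}
\lim_{T\to0}\frac{p_T-p_0}{p_0\,(RTL)^4}\longrightarrow\frac1{1080}.
\label{opt}
\end{equation}}

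The idea of the proof is that black body radiation is the vacuum displaced by a
random classical wave. We bound the effect of a single wave by a Dirichlet
integral in the complex time plane. The statistical weight of the wave turns
out to be a Dirichlet integral too, and the two can be compared.

\medskip\noindent\emph{Partial waves.}
We first make the known reduction to fields on the time axis
\cite{BDL,LMPR}. There are $2(2\ell+1)$ multipoles for each $\ell\ge1$. To each
we associate the chiral field
\[
\phi(t)=\int_0^\infty\frac{d\omega}{\sqrt{4\pi\omega}}
\left(\hat a_\omega e^{-i\omega t}+\text{h.c.}\right).
\]
The vector potential of a magnetic multipole has mode functions proportional to
$\omega^{1/2}j_\ell(\omega|\bm x|)\bm X_{\ell m}$, with $\bm X_{\ell m}$ a real
vector harmonic. Use
$j_\ell(z)\propto z^\ell\int_{-1}^1(1-u^2)^\ell e^{izu}du$ and absorb a
constant phase in $\hat a_\omega$. This gives
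\[
\bm A\propto|\bm x|^\ell\bm X_{\ell m}\int_{-1}^1du\,(1-u^2)^\ell\,
\phi^{(\ell+1)}(t+u|\bm x|).
\]
The electric multipoles follow from $(\bm E,\bm B)\to(\bm B,-\bm E)$. Hence $F$
lies in the algebra generated by the derivatives $\phi^{(\ell+1)}(t)$ with
$|t|<R$.

The thermal state is obtained from the vacuum by the shifts $\phi\to\phi+\xi$,
averaged over independent Gaussian noises with
\begin{equation}
\av{\dot\xi(t)\dot\xi(0)}=\frac1{2\pi}\int_0^\infty
\frac{\omega\cos\omega t}{e^{\omega/T}-1}\,d\omega . \label{noise}
\end{equation}
Indeed, both states are Gaussian and have the same two-point function. By
(\ref{noise}), $\xi$ is almost surely analytic for $|\im t|<1/2T$. Since $F$
involves only $\phi^{(\ell+1)}$, we may subtract from $\xi$ any real polynomial
of degree at most $\ell$.

Now set $t=R\tanh(s/2)$. The vacuum two-point function of $\partial_s\phi$
becomes $-1/[16\pi\sinh^2((s-s'-i0)/2)]$. Thus the modes $\hat b_\nu$ of
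frequency $\nu>0$ with respect to $s$ are thermally occupied, with
$n=1/(e^{2\pi\nu}-1)$. In the standard representation \cite{AW,U},
\[
\hat b_\nu=\sqrt{1+n}\;\hat c_{1\nu}+\sqrt n\;\hat c_{2\nu}^\dagger ,
\]
where $\hat c_1$ and $\hat c_2$ annihilate the vacuum $\Omega$. A shift of
$\phi$ acts as $\hat b_\nu\to\hat b_\nu+\alpha_\nu$. We write $p[\alpha]$ for
the expectation value of $F$ after the shift.

\medskip\noindent\emph{A single wave.}
Put $a=\pi\gamma\nu$ and $b=\pi(1-\gamma)\nu$, and let
\begin{equation}
Q=\sum\int_0^\infty\!d\nu\,w\,|\alpha_\nu|^2,\quad
w=\frac{2\sinh a\,\sinh\pi\nu}{\sinh b}, \label{Q}
\end{equation}
where the sum is over multipoles. We claim that if $Q<\infty$, then
\begin{equation}
p[\alpha]\le e^{Q}p_0^\gamma . \label{shift}
\end{equation}
For finitely many modes this can be obtained from the sandwiched R\'enyi
divergence of Gaussian states \cite{SLW}, at order $1/(1-\gamma)$. We give a
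direct proof for the continuum.

For a one-particle vector $g=(g_1,g_2)$ let
$e(g)=e^{\hat c^\dagger(g)}\Omega$. This coherent state has squared norm
$e^{\|g\|^2}$, and it shifts $\hat b$ by
$m(g)=\sqrt{1+n}\,g_1+\sqrt n\,\bar g_2$. Therefore
\begin{equation}
\|F^{1/2}e(g)\|^2=e^{\|g\|^2}p[m(g)]. \label{coh}
\end{equation}
On the strip $0\le\re z\le1$ take
\begin{align*}
g_1(z)&=\sqrt n\;u\,(e^{\pi\nu z}-1),\\
g_2(z)&=-\sqrt{1+n}\;\bar u\,(e^{-\pi\nu z}-1),
\end{align*}
with $u=\alpha\sinh\pi\nu/\sinh b$. The weight $w$ is of order $\nu$ at small
$\nu$ and of order $e^{2a}$ at large $\nu$, so
$\|g(z)\|^2\le\text{const}\,(1+|z|^2)Q$. By dominated convergence $g$ is
holomorphic in the strip and continuous up to its edges. Also
\[
m(g(z))=u\,e^{i\pi\nu\im z}\,\frac{\sinh(\pi\nu\re z)}{\sinh\pi\nu}.
\]
This vanishes on the left edge and equals $\alpha$ at $z_0=1-\gamma$.

The logarithm of (\ref{coh}) is subharmonic in $z$ and has a polynomial upper
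bound. At $z_0$ it is therefore at most its average over the edges with respect
to the harmonic measure $\mu$. The left edge has measure $\gamma$, and there
$p=p_0$. On the right edge $p\le1$. Hence
\[
\ln p[\alpha]\le\gamma\ln p_0+\int\|g\|^2d\mu-\|g(z_0)\|^2 .
\]
At fixed $\nu$, $|g_1|^2+|g_2|^2$ equals
$|u|^2\cosh[\pi\nu(1-2\re z)]/\sinh\pi\nu$ plus a bounded harmonic function of
$z$. The harmonic part cancels between the last two terms. What remains is
\[
|u|^2\,\frac{\cosh(a+b)-\cosh(a-b)}{\sinh\pi\nu}=w|\alpha|^2 ,
\]
which proves (\ref{shift}).

\medskip\noindent\emph{Comparison of Dirichlet integrals.}
Consider one multipole, and let $D[v]=\int|\nabla v|^2$ over the complex $t$
plane. The strip $|\im s|<\pi\gamma$ is mapped to a lens, bounded by the
circular arcs through $\pm R$ and $\pm ih$. Let $v$ be continuous, odd under
$t\to\bar t$, and equal to $\im\xi$ on the lens. Then the contribution of this
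multipole to $Q$ satisfies
\begin{equation}
\int_0^\infty d\nu\,w\,|\alpha_\nu|^2\le D[v]. \label{QD}
\end{equation}
To see this, use the conformal invariance of $D$ and Fourier transform in
$\re s$. The upper half plane is the strip $0<\im s<\pi$, on whose edges $v$
vanishes. On the line $\im s=\pi\gamma$,
\[
v=\int_0^\infty\frac{d\nu}{\sqrt{4\pi\nu}}\,
2\sinh a\;\im\!\left(\alpha_\nu e^{-i\nu\re s}\right).
\]
For each $\nu$ the least integral is that of the harmonic interpolation on
either side of this line. It equals
$|\alpha_\nu|^2\sinh^2\!a\,(\coth a+\coth b)=w|\alpha_\nu|^2/2$. The lower half
plane gives the same amount.

The same calculation applies in the variable $t$. Let $\xi$ shift
$\hat a_\omega$ by $\beta_\omega$. Let $v$ equal $\im\xi$ for $|\im t|<1/2T$,
continued outside as a decaying harmonic function. We now have $a=\omega/2T$
and $b=\infty$, so
\begin{equation}
D[v]=\int_0^\infty d\omega\,(e^{\omega/T}-1)|\beta_\omega|^2\equiv N[\xi].
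\label{ND}
\end{equation}
The Gaussian weight of the noise (\ref{noise}) is exactly $e^{-N}$. In precise
terms, $2N$ is its squared Cameron--Martin norm.

We compare (\ref{QD}) and (\ref{ND}) by placing ellipses between the lens and
the strip. The ellipse with foci $\pm c$ and vertical semi-axis $y$ is the
image of $|\zeta|=r(y)$ under $t=\zeta+c^2/4\zeta$. It lies in the strip if
$y<1/2T$. For $y=h$ it contains the lens. If $h\ge R$ it is the disc $|t|\le h$,
to which the arcs are internally tangent. If $h<R$, a point $t_1+it_2$ on the
upper arc obeys $t_1^2+t_2^2+t_2(R^2-h^2)/h=R^2$ with $0\le t_2\le h$, and this
implies $t_1^2/R^2+t_2^2/h^2\le1$.

Expand $\xi=\sum_kq_kP_k$ with real $q_k$, where
$P_k=\zeta^k+(c^2/4\zeta)^k$ is a polynomial in $t$ of degree $k$. This is the
Chebyshev series, or the Taylor series if $c=0$, and it converges in all these
ellipses. Among functions equal to $\im\xi$ in the ellipse $y$, the integral
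$D$ is least for the one that is bounded and harmonic outside. On the boundary
$\im P_k=(r^k-\tilde r^k)\sin(k\arg\zeta)$, with $\tilde r=c^2/4r$. Green's
formula gives $\pi k(r^{2k}-\tilde r^{2k})$ from the inside and
$\pi k(r^k-\tilde r^k)^2$ from the outside, with no cross terms. The minimum is
thus
\[
\sum_{k\ge1}e_k(y)\,q_k^2,\qquad
e_k(y)=2\pi k\left[r(y)^{2k}-(c/2)^{2k}\right].
\]

We drop from $\xi$ the terms with $k\le\ell$, as we are allowed to, and apply
(\ref{QD}). We also apply (\ref{ND}) to any $\xi$ with finite $N$, and let
$y\to1/2T$. The results are
\[
\int d\nu\,w|\alpha|^2\le\sum_{k>\ell}e_k(h)q_k^2,\qquad
\sum_{k\ge1}e_k(\tfrac1{2T})q_k^2\le N .
\]
Put $Y_k=\sqrt{2e_k(1/2T)}\,q_k$. The second inequality says that
$\xi\mapsto(Y_k)$ is a contraction from the Cameron--Martin space to $\ell^2$.
So the Gaussian variables $Y_k$ have covariance matrix at most the identity.
Since $e_k(h)\le x^{2k}e_k(1/2T)$, the first inequality bounds the contribution
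to $Q$ by $\frac12\sum_{k>\ell}x^{2k}Y_k^2$.

The multipoles are independent, and
$\sum_{\ell=1}^{k-1}2(2\ell+1)=2(k^2-1)$ of them have $\ell<k$. Gaussian
integration gives
\begin{equation}
\av{e^{\Lambda Q}}\le\prod_{k\ge2}\left(1-\Lambda x^{2k}\right)^{-(k^2-1)}
\label{gauss}
\end{equation}
for $0\le\Lambda<x^{-4}$. In particular $Q$ is almost surely finite. The
thermal state on $\mathcal M_R$ is then a mixture of vector states in the
vacuum representation, and $p_T=\av{p[\alpha]}$ for every event. Part (i)
follows from (\ref{shift}) and (\ref{gauss}) with $\Lambda=1$.

\medskip\noindent\emph{Low temperature.}
For part (ii) we let the strength of the noise be complex. Take $\gamma\ge1/2$
and $g=g(z_0)$, and consider the entire function
\[
P(\lambda)=e^{-\lambda^2\|g\|^2}
\langle e(\bar\lambda g),F\,e(\lambda g)\rangle .
\]
It has $P(0)=p_0$ and $P(1)=p[\alpha]$. From the definition of $g$,
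\begin{align*}
m(\lambda g)&=\alpha\,[\re\lambda+i\tanh(b/2)\im\lambda],\\
|g_1|^2+|g_2|^2&=w|\alpha|^2\coth a\,\tanh(b/2).
\end{align*}
Thus $|m(\lambda g)|\le|\lambda\alpha|$, and $\|g\|^2\le Q$ because $b\le a$.
The Schwarz inequality, (\ref{coh}) and (\ref{shift}) give
\[
|P(\lambda)|\le e^{2(\im\lambda)^2\|g\|^2+|\lambda|^2Q}p_0^\gamma
\le e^{3|\lambda|^2Q}p_0^\gamma .
\]

Choose $\gamma=1-4/L$ and put $\epsilon=RTL/\pi\le1/\pi$. Then
$x=2RT\cot(2\pi/L)\le\epsilon$ and $p_0^\gamma\le e^{4-L}$. By (\ref{gauss}),
$\av{P(\lambda)}$ is holomorphic for $|\lambda|^2\le1/(12\epsilon^4)$, and is
bounded there by
\[
M=e^{4-L}\prod_{k\ge2}\left(1-\tfrac14\pi^{4-2k}\right)^{-(k^2-1)}
<3.1\,e^{4-L}.
\]
It is even in $\lambda$, since $\xi$ and $-\xi$ are equally likely. Cauchy's
estimates for its series in $\lambda^2$ now yield
\[
|p_T-p_0|\le\frac{12\epsilon^4M}{1-12\epsilon^4}
\le\frac{37.2\,e^4}{\pi^4-12}\,(RTL)^4e^{-L}.
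\]
The numerical factor is below 24, which proves (ii).

\medskip\noindent\emph{Optimality.}
For part (iii) one field component at the origin suffices. In the vacuum
$\langle E_z(t)E_z(0)\rangle=1/[\pi^2(t-i0)^4]$. The field
$\Phi(s)=(dt/ds)^2E_z(t(s))$ then has the two-point function
$1/[\pi^2(2\sinh((s-i0)/2))^4]$, and Fourier transformation gives
\[
\Phi=\int_0^\infty\!d\nu\sqrt\rho\,(\hat b_\nu e^{-i\nu s}+\text{h.c.}),
\quad\rho=\frac{\nu(1+\nu^2)}{6\pi^2}.
\]
From here on $\hat b_\nu$ denotes these modes. They again have occupation $n$.
The bath adds to $E_z$ a Gaussian noise $\mathcal E(t)$, with
\begin{equation}
\av{|\mathcal E(iy)|^2}=\frac1{3\pi^2}\int_0^\infty
\frac{\omega^3\cosh2\omega y}{e^{\omega/T}-1}\,d\omega . \label{pole}
\end{equation}
Let $\alpha_\nu$ be the resulting shift of $\hat b_\nu$.

For a normalized wave packet $\chi(\nu)$, let $F$ be the event that the mode
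$\int\bar\chi\,\hat b$ is not empty. Put $n_\chi=\int n|\chi|^2$ and
$\alpha_\chi=\int\bar\chi\alpha$. For given noise the mode is in a displaced
thermal state. Hence $p_0=n_\chi/(1+n_\chi)$ and
\begin{equation}
p_T-p_0=\frac{\av{1-e^{-|\alpha_\chi|^2/(1+n_\chi)}}}{1+n_\chi}.
\label{click}
\end{equation}
Let $V_\chi=\av{|\alpha_\chi|^2}$. Either the real or the imaginary part of
$\alpha_\chi$ has variance at least $V_\chi/2$. For $n_\chi\le1$ it follows
that $2p_T\ge1-(1+V_\chi/2)^{-1/2}$.

Suppose that $p_T/p_0^\gamma$ were bounded for some $\gamma>\gamma_*$, which we
may take below 1. Then $V_\chi\le\text{const}\,e^{-2\pi\gamma j}$ for all
$\chi$ supported in $[j,j+1]$ and all large $j$. At complex $s$, the part of
$(dt/ds)^2\mathcal E$ with frequencies in this interval would have root mean
square at most $\text{const}\,j^{3/2}e^{-(\pi\gamma-|\im s|)j}$. Summing over
$j$, we would find that $\mathcal E$ is holomorphic in mean square throughout
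the lens. But for $\gamma>\gamma_*$ the lens contains $t=i/2T$, and
(\ref{pole}) diverges as $y\to1/2T$. This is a contradiction.

Finally, take $\chi=Z^{-1/2}\sqrt\rho\,e^{\pi\nu}$ on $1\le\nu\le j$ and zero
elsewhere, with $Z$ fixed by normalization. As $T\to0$, $\mathcal E/T^2$ tends
on $[-R,R]$ to a constant of variance $\pi^2/45$. A constant field
$\mathcal E$ gives $\alpha_\nu=2\pi^2R^2\mathcal E\sqrt\rho/\sinh\pi\nu$. Let
$I=\int_1^j\rho\simeq j^4/24\pi^2$. For large $j$ we obtain
\[
n_\chi\simeq\frac IZ,\qquad
\lim_{T\to0}\frac{V_\chi}{(RT)^4}\simeq\frac{16\pi^6}{45}\frac{I^2}Z,
\]
and $L=2\pi j+O(\ln j)$. By (\ref{click}) the coefficient of $(RT)^4$ in
$(p_T-p_0)/p_0$ is asymptotically $16\pi^6I/45\simeq L^4/1080$. This completes
the proof of the theorem.

\medskip\noindent\emph{An argument with a horizon.}
An exponent close to one is not special to free fields. Consider any local
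quantum field theory with translation symmetry and positive energy. Let
$\mathcal W$ be the algebra of the Rindler wedge $x^1>|t|$, for which the
vacuum is assumed cyclic and separating. Let $\Delta$ and $J$ be its modular
operator and conjugation. For $B\in\mathcal W$ consider the Boltzmann damped
vector $\psi=e^{-H/2T}\Delta^{1/4}B\Omega$. Such vectors are dense. If $2RT<1$,
every event in the diamond obeys
\begin{equation}
\langle\psi,F\psi\rangle\le\|B\|^2\,p_0^{\,2\gamma_*-1}. \label{general}
\end{equation}

To prove this we use Borchers' theorem \cite{B}. It states that conjugation by
$\Delta^{-i\eta/2\pi}$ acts on translations in the $(t,x^1)$ plane as a boost
of rapidity $\eta$, and that conjugation by $J$ reverses them. Let $B_0$ be $B$
translated by $d=1/2T$ along $x^1$. Then
$B_\eta=\Delta^{-i\eta/2\pi}B_0\Delta^{i\eta/2\pi}$ belongs to the wedge with
edge at $d(\sinh\eta,\cosh\eta)$. Continuation to $\eta=i\pi/2$ shows that
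$\psi=\Delta^{1/4}B_0\Omega$.

The vector $\Delta^zB_0\Omega$ is holomorphic for $0<\re z<1/2$, with norm at
most $\|B\|$. Its values on the two edges are $B_\eta\Omega$ and
$JB_\eta^\dagger J\Omega$. Suppose $de^{-|\eta|}>R$. Then the wedge of $B_\eta$
is spacelike to the diamond. Also, $JB_\eta^\dagger J$ commutes with the
algebra of the wedge with edge at $-d(\sinh\eta,\cosh\eta)$, which contains the
diamond. So both operators commute with $F$, and
$\|F^{1/2}\Delta^zB_0\Omega\|\le\|B\|\sqrt{p_0}$ on these two boundary
segments. Seen from $z=1/4$ the segments have harmonic measure
\[
\frac1\pi\int_{-\ln(d/R)}^{\ln(d/R)}\frac{d\eta}{\cosh\eta}
=1-\frac4\pi\arctan\frac Rd=2\gamma_*-1 .
\]
Subharmonicity gives (\ref{general}). This is a statement about individual
excitations. We have not extended (\ref{main}) to the equilibrium state of an
interacting theory, and we do not use (\ref{general}) below.

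\section{Experimental consequences}

To pass from probabilities to rates we need a physical assumption. We assume
that the decay proceeds through elementary processes of the form
(\ref{event}), each of extent at most $R$ in space and time, which are
attempted at a frequency $f$ independent of the bath. The rate is then
$\Gamma_T=fp_T$. A mixture of different processes is again of this form. So is
a golden rule rate $\int dt\,G(t)\langle O^\dagger(t)O(0)\rangle_T$, if $O$ is
bounded and local and the final state kernel $G$ is the autocorrelation of a
function $k$ of short duration. That rate is the expectation value of
$A^\dagger A$ with $A=\int k(t)O(t)\,dt$. Since the decay releases about 1 GeV,
one expects $R$ to be of the order of a fermi or less, whatever the wavelength
of the thermal photons.

The frequency $f$ enters only through its logarithm. We allow one attempt per
Planck time in every Planck volume of a cubic fermi, so that
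$f<10^{103}\,\text{s}^{-1}$. Super-Kamiokande \cite{SK} limits the rate of
$p\to e^+\pi^0$ to $\bar\Gamma=(2.4\times10^{34}\text{ years})^{-1}$, and so
$\ln(f/\bar\Gamma)<334$. Scaling $F$ down and $f$ up, we may take
$f=e^L\bar\Gamma$ and $p_0\le e^{-L}$ with $L=334$. The limit is measured at
room temperature. By the two-sided bound (\ref{low}) it also holds at $T=0$, to
better than one part in $10^7$, for all $R\le10^5$ fm.

The theorem now gives $\Gamma_T\le K\bar\Gamma$. If $RTL\le1$ we may take
$K=1+24(RTL)^4$. For any $x$ with $2RT\le x<1$ we may take
\begin{equation}
\ln K=\frac{4RTL}{\pi x}+\frac{x^4(3-x^2)}{(1-x^2)^3(1-x^4)}. \label{K}
\end{equation}
Here we used $1-\gamma\le4RT/\pi x$ and
$-\ln(1-x^{2k})\le x^{2k}/(1-x^4)$ in (\ref{main}). At $T=10$ keV we have
$1/T=1.97\times10^4$ fm, and the limits are as follows.
\begin{center}
\begin{tabular}{cccc}
\hline
$R$ (fm) & from & $K$ & $1/\Gamma_T$ (years)\\
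\hline
1 & (\ref{low}) & $1+2\times10^{-6}$ & $>2.39\times10^{34}$\\
10 & (\ref{low}) & $1.02$ & $>2.35\times10^{34}$\\
100 & $x=0.5$ & $120$ & $>2\times10^{32}$\\
400 & $x=0.6$ & $8\times10^{6}$ & $>3\times10^{27}$\\
800 & $x=0.65$ & $6.1\times10^{12}$ & $>3.9\times10^{21}$\\
\hline
\end{tabular}
\end{center}
With $m_{pl}=1.22\times10^{19}$ GeV, (\ref{old}) gives $3.1\times10^{21}$ years
at this temperature, and the rougher figure in \cite{D} is $10^{20}$ years.
Either rate in this channel would require $R>800$ fm.

The conclusion depends little on the channel. The SNO+ limit of
$3.6\times10^{29}$ years on proton disappearance \cite{SNO} can be read as a
nearly mode independent limit on the total life time \cite{HT}. The same
factors $K$ apply to it, and (\ref{old}) then requires $R>400$ fm. Lower
temperatures make the required range longer. At 10 eV, (\ref{old}) exceeds the
Super-Kamiokande rate by a factor of more than 7000. Since $K$ depends only on
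$RT$, the third row then requires $R>10^5$ fm, the size of an atom.

Strict localization is not essential. Suppose that $\Pi S$ is approximated in
norm, to within $e^{-R/R_0}$, by contractions localized in the diamond of
radius $R$. Take $R=R_0L/2$. The triangle inequality gives
$\sqrt{p_T}\le(1+2\sqrt K)e^{-L/2}$, so exponential tails cost at most a factor
9. Tails of range $R_0=0.5$ fm are covered by the third row.

For ITER, Ref.~\cite{D} takes $10^{23}$ nuclei and predicts one event per
$10^4$ seconds, or about 3000 per year of continuous running. For
$R\le100$ fm we find at most $5\times10^{-10}$ decays per year into
$e^+\pi^0$. From the disappearance limit we find at most $4\times10^{-5}$
proton decays per year in all. A real plasma is optically thin, which does not
weaken these limits: lowering the occupation numbers only increases $N$ in
(\ref{ND}).

These figures concern the mechanism of \cite{D}, in which the radiation causes
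the decay. They leave out collisions with other plasma particles. They also
leave out the long range coupling of the charged particles to soft photons,
which gives the small perturbative corrections of \cite{CKKM,BDH}. Nor do they
contradict black hole complementarity. A process spread over a whole horizon
has $RT\sim1$, where $\gamma_*$ is well below one and a large enhancement is
allowed. What locality forbids is carrying that time scale over to a process
much smaller than the thermal wavelength. Unless baryon number violation is
non-local on scales far larger than a nucleus, underground experiments have
already ruled out the signal proposed for fusion reactors.

\end{document}
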